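\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ican}{I_{\mathrm{can}}}\newcommand{\IRW}{I_{\mathrm{RW}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\im}{Im}

\title[Products of canonical forms]{Products of canonical forms, position-space integrals, and an elliptic obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portner identified the canonical integrals of primitive Borel forms with Rossi--Willwacher integrals over configurations of points in the plane. We extend this to exterior products. Every product of $r$ primitive forms has a position-space representation in $\R^{2r}$. For the product of the $r$ highest forms it is the Rossi--Willwacher formula itself, with the plane replaced by $\R^{2r}$ and with an explicit constant. It follows that canonical forms of graphs are constrained by rigidity in dimension $2r$. The reduction to polylogarithms does not extend: for every product of at least two primitive forms, the canonical integral is not a polylogarithmic function of the underlying matrix.
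\end{abstract}
\maketitle

\section{Introduction}
Fix a connected graph $G$ without self-loops, with $n+1$ vertices and $E$ ordered edges. Let $L_G(x)$ be its reduced $n\times n$ Laplacian matrix, and let $\sigma_E$ be the projective simplex $x_1,\dots,x_E\ge0$. For a matrix $X$ put $\beta^m=\tr((X^{-1}\dd X)^m)$. By a \emph{canonical form with $r$ factors} we mean a product
\begin{equation}\label{eq:omega}
\omega=\beta^{2k_1-1}\wedge\dots\wedge\beta^{2k_r-1},\qquad 3\le k_1<\dots<k_r\ \text{ odd}.
\end{equation}
It vanishes on $n\times n$ matrices if $k_r>n$. When $E=\deg\omega+1$, its canonical integral \cite{Bro} is
\[
\Ican(G,\omega)=\int_{\sigma_E}\omega_{L_G}.
\]
For $r=1$, Portner \cite{Por} proved that this number equals the Rossi--Willwacher (RW) integral \cite{RW}, which is taken over positions of the vertices in $\C$. He left the case $r\ge2$ open \cite[Remark 2.3]{Por}. That case is the subject of this paper.

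The analogy with $r=1$ is closest for products of the highest forms. For $n$ odd and $2\le 2r<n$, let
\[
\omega_{n,r}=\beta^{2n-4r+3}\wedge\dots\wedge\beta^{2n-5}\wedge\beta^{2n-1},\qquad E=\deg\omega_{n,r}+1=2rn-r(2r-1)+1.
\]
Let $Z_{n,r}$ be the space of $(n+1)$-tuples of points affinely spanning $\R^{2r}$, modulo translations, rotations and positive scalings. It is a connected orientable manifold of dimension $E-2$. For an edge $e=(u,v)$ put $z_e=z_u-z_v$ and $y_e=|z_e|^2$. Define
\begin{gather*}
\IRW(G)=\frac{c_{n,r}}{E-1}\int_{Z_{n,r}}\sum_{l\ne d}(-1)^{l+d+(l<d)}\log y_l\bigwedge_{e\ne l,d}\dlog y_e,\\
c_{n,r}=\frac1{2(2\pi)^{r(n-r)}}\prod_{j=0}^{r-1}\frac{(2n-4j-1)!}{(n-2j-1)\,(2j)!\,(2n-2r-2j-1)!}.
\end{gather*}
Here $(l<d)$ equals $1$ or $0$ according as the inequality holds or fails.

\begin{theorem}\label{thm:top}
The integral $\IRW(G)$ converges absolutely. For an orientation of $Z_{n,r}$ that does not depend on $G$,
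\[
\IRW(G)=\Ican(G,\omega_{n,r}).
\]
\end{theorem}

Since $c_{n,1}=(2n-1)/(2\pi)^{n-1}$, the case $r=1$ is \cite[Theorem 1.1]{Por}, up to the choice of orientation. Our proof does not use that theorem.

\subsection{An example}
The complete graph $K_6$ has $n=5$ and $E=15$. Here $r=2$ and $c_{5,2}=1890/(2\pi)^6$. With a suitable edge order, its canonical integral is known to be \cite{Bro,Bro2}
\[
\Ican(K_6,\beta^5\wedge\beta^9)=\frac{9!}{16}\Big(360\,\zeta(3,5)+690\,\zeta(3)\zeta(5)-\frac{29}{315}\pi^8\Big).
\]
This number is conjecturally not a single-valued multiple zeta value, so it should not be a planar RW-integral. By Theorem \ref{thm:top} it is an RW-integral over the $13$-dimensional space of shapes of six points in $\R^4$.

\subsection{Arbitrary canonical forms}
Now let $\omega$ be any form \eqref{eq:omega} with $k_r\le n$, and let $E=\deg\omega+1$. Place one vertex at the origin and the others in $\C^r$, so that $z_e=(z_e^1,\dots,z_e^r)$. Introduce odd variables $\epsilon_j$ and even variables $v_j$, and put
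\[
\lambda_e^j=\im\big(\overline{z_e^j}\,\dd z_e^j\big),\qquad \gamma_e=\sum_{j=1}^r\big(\epsilon_j\lambda_e^j+\tfrac12v_j\,\dd\lambda_e^j\big).
\]
The element $\gamma_e$ is even and nilpotent. Write $[\,\cdot\,]_\omega$ for the coefficient of $\epsilon_1\cdots\epsilon_r\prod_jv_j^{n-k_j}$.

\begin{theorem}\label{thm:all}
For every edge $d$,
\[
\Ican(G,\omega)=\frac{\pm(-1)^d}{2^{k_1+\dots+k_r}\pi^{rn}}\lim_{\delta\to0^+}\int_{\C^{rn}}\bigg[e^{\gamma_d-y_d}\bigwedge_{e\ne d}\Big(\frac{\dd y_e}{y_e-\gamma_e+\delta}-\frac{\dd y_e}{y_e-\gamma_e+\delta^{-1}}\Big)\bigg]_\omega .
\]
The integral converges absolutely for $0<\delta<1$, and the sign $\pm$ depends only on $n$ and $\omega$.
\end{theorem}

Unlike Theorem \ref{thm:top}, this formula needs a regulator.

\subsection{Rigidity}
A set of edges is \emph{independent in dimension $D$} if the corresponding $\dd y_e$ are linearly independent at a generic placement of the vertices in $\R^D$. A \emph{circuit} is a minimal dependent set. A graph is \emph{globally rigid} if a generic placement is determined up to congruence by the $y_e$.

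\begin{corollary}\label{cor:rigid}
Let $\omega$ have $r$ factors, and let $E=\deg\omega+1$.
\begin{enumerate}
\item If $\omega_{L_G}\not\equiv0$, then every proper subset of the edges is independent in dimension $2r$.
\item If $\omega=\omega_{n,r}$ and $G$ is a globally rigid circuit in dimension $2r$, then $\omega_{L_G}\not\equiv0$.
\end{enumerate}
\end{corollary}

For instance, a form with two factors vanishes on every graph that properly contains $K_6$.

\subsection{Polylogarithms}
A real $E\times n$ matrix $A$ of rank $n$ has a canonical integral $\Ican(A,\omega)$, defined with $A^T\diag(x)A$ in place of $L_G$. For $r=1$, Portner's theorem reduces these integrals to single-valued polylogarithms \cite[Corollary 2.4]{Por}. We show that no such reduction exists when $r\ge2$.

Call an analytic germ on $\R^m$ \emph{virtually unipotent} if it has the following properties:
\begin{itemize}
\item it continues along every path in the complement of an algebraic hypersurface of $\C^m$;
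\item its branches span a finite-dimensional vector space;
\item a finite-index subgroup of the monodromy group acts unipotently on this space.
\end{itemize}
Call it \emph{of polylogarithmic type} if its branches also have moderate growth. Both classes are closed under sums and products. Algebraic functions are of polylogarithmic type. So are multiple polylogarithms of algebraic arguments, and hence their single-valued versions as functions of real parameters.

\begin{theorem}\label{thm:no}
Let $\omega$ be any canonical form with at least two factors. There are a matrix $A(t,u)$ with entries in $\Z[t,u]$ and an open rectangle in $\R^2$ on which $\Ican(A(t,u),\omega)$ is analytic, but is nowhere of polylogarithmic type.
\end{theorem}

Brown and Schnetz \cite{BS} ask whether all canonical integrals of graphs are periods of mixed Tate motives over $\Z$. Theorem \ref{thm:no} concerns functions, and it does not decide this question. It does show that a positive answer cannot come from polylogarithmic formulas valid for all matrices, as it does for $r=1$.

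\subsection{Earlier work}
The idea of comparing the two integrals on the product of position space and parameter space is Portner's \cite{Por}. Rojas \cite{Roj} proved the Hermitian analogue of Portner's theorem, identifying the integral of a primitive form with Goncharov's Grassmannian polylogarithm \cite{Gon}. Homological applications appear in \cite{BPP,PW}. The comparison theorems in these works all concern a single primitive form.

Our Gaussian forms are modelled on those of Mathai and Quillen \cite{MQ}; see \cite{BH} for a related formula for the Pfaffian form. Planar rigidity plays a role similar to Corollary \ref{cor:rigid} in \cite{BGKWY}. In Section \ref{sec:degen} we use Newton polytopes in the manner of \cite{NP}.

\section{Overview}
Section \ref{sec:props} establishes convergence. Sections \ref{sec:para} and \ref{sec:pos} prove Theorems \ref{thm:top} and \ref{thm:all} and Corollary \ref{cor:rigid}. Sections \ref{sec:degen} and \ref{sec:ell} prove Theorem \ref{thm:no}. The standard results that we quote are stated in Appendix \ref{app}.

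\subsection{Generalisation to matrices}
Let $A$ be a real $E\times n$ matrix of rank $n$ with non-zero rows $a_e$. For $z\in\R^{n\times 2r}$ put
\[
Y=zz^T,\qquad z_e=a_ez,\qquad y_e=|z_e|^2=a_eYa_e^T.
\]
Let $S_{n,r}$ be the space of $z$ of rank $2r$ modulo $\mathrm{SO}(2r)$, so that $Z_{n,r}=S_{n,r}/\R_{>0}$. Graphs correspond to reduced incidence matrices. We prove Theorems \ref{thm:top} and \ref{thm:all} for all $A$.

Let $R$ be the vector field generating $Y\mapsto\lambda Y$, and set
\[
\alpha_l=(-1)^{l-1}\iota_R\bigwedge_{e\ne l}\dlog y_e .
\]
These forms descend to $Z_{n,r}$, and $\sum_l\alpha_l=0$ because $\iota_R^2=0$. The RW-integrand is $\sum_l\log y_l\,\alpha_l$. This equals $\sum_l\log(y_l/y_d)\,\alpha_l$ for any $d$.

\begin{theorem}\label{thm:matrix}
For an orientation of $Z_{n,r}$ that does not depend on $A$, and for all $l\ne d$,
\[
\Ican(A,\omega_{n,r})=c_{n,r}\int_{Z_{n,r}}\log(y_l/y_d)\,\alpha_l=\IRW(A).
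\]
\end{theorem}

\subsection{The idea behind the proofs}
The integral of $\exp(-\tr XY+\tr(\dd X\wedge\dd Y))$ over $S_{n,r}$ is an invariant form in $X$. We identify it with a multiple of $\omega_{n,r}$. For $X=A^T\diag(x)A$ the exponent is a sum over edges, and integrating over $x_e$ produces $\dlog y_e$. The logarithm comes from the overall scale.

For Theorem \ref{thm:no} we degenerate $A$ so that the leading coefficient of $\Ican$ is a Feynman period of eight points in $\mathbb P^3$. The elliptic curve through these points prevents a sum of such periods from being virtually unipotent.

\subsection{Notation}
We write $\omega_A$ for the pullback of $\omega$ along $X=A^T\diag(x)A$. We put
\[
\Psi_A=\det X=\sum_B\det(A_B)^2x^B,
\]
where $B$ runs over sets of $n$ rows and $x^B=\prod_{e\in B}x_e$. The simplex is oriented by $\Omega=\sum_e(-1)^{e-1}x_e\bigwedge_{f\ne e}\dd x_f$. For row vectors, $ab=\frac12(a^Tb+b^Ta)$ denotes the symmetric product. An unspecified sign $\pm$ depends only on $n$ and $\omega$. We often use that the trace of an even power of a matrix of $1$-forms vanishes.

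\section{Properties of canonical and RW-integrals}\label{sec:props}

\subsection{Canonical integrals}
For graphs, the convergence in the next lemma is due to Brown \cite{Bro}.

\begin{lemma}\label{lem:can}
Write $\omega_A=h\,\Omega/(x_1\cdots x_E)$. Then $|h|\le C(\min_e x_e/\max_e x_e)^{1/2}$ with $C=C(A)$. In particular, $\Ican(A,\omega)$ converges absolutely.
\end{lemma}

\begin{proof}
After reordering, consider the sector $x_1=1$, $x_{j+1}=t_j^2x_j$ with $0<t_j\le1$. Let $P$ be the orthogonal projector onto the column space of $\diag(\sqrt x)A$, and let $\Xi=\diag(\dlog x_e)$. Then $\beta^m=\tr((P\Xi)^m)$.

Divide the Pl\"ucker coordinates of the column space by that of the lexicographically first basis of rows. The quotients are polynomials in $t$, so $P$ is smooth on the closed cube. On the face $t_j=0$, the non-zero coordinates all have the same value of $|B\cap\{1,\dots,j\}|$. Hence $P=P_1\oplus P_2$ there, with blocks indexed by $e\le j$ and $e>j$. On this face the coefficient of $\dlog t_j$ in $\beta^m$ is a multiple of $\tr((P_2\Xi_2)^{m-1})$, which is zero. So the smooth function $h$ vanishes on every face $t_j=0$, and $h=O(t_1\cdots t_{E-1})$.
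\end{proof}

\subsection{RW-integrals}

\begin{lemma}\label{lem:RW}
The forms $\alpha_l$ and $\log(y_e/y_f)\,\alpha_l$ are absolutely integrable on $Z_{n,r}$.
\end{lemma}

\begin{proof}
Divide $Z_{n,r}$ into sectors according to the order of the $y_e$. In one sector, scan the rows in increasing order of $y_e$, and keep each row that is independent of the earlier ones. This gives a basis $e_1,\dots,e_n$. Write $z_{e_i}=\rho_iu_i$ with $|u_i|=1$, and put $t_i=\rho_i/\rho_{i+1}\le1$. Let $K$ be the Gram matrix of the $u_i$. It ranges over a bounded semialgebraic manifold $\mathcal K$, and $(t,K)$ are two-to-one coordinates.

Let $i(e)$ be the number of rows kept up to and including $e$. Then $y_e=\rho_{i(e)}^2f_e(t,K)$ for a polynomial $f_e$, and $1\le f_e\le C$ on the sector. Therefore
\[
\alpha_l=\frac{\phi(t)}{\prod_ef_e}\wedge\bigwedge_{j=1}^{n-1}\dlog t_j .
\]
Here $\phi(t)$ is a top-degree form on $\mathcal K$. It is a combination of wedge products of the $\dd_Kf_e$, with coefficients polynomial in $(t,K)$.

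At $t_j=0$, each $f_e$ involves either only $u_1,\dots,u_j$ or only $u_{j+1},\dots,u_n$. So it is unchanged when the first group is rotated and the second is kept fixed. Since $2r\ge2$, such rotations give a non-zero tangent vector at a generic point of $\mathcal K$. This vector is annihilated by all $\dd_Kf_e$, so $\phi$ vanishes at $t_j=0$.

Thus $\phi$ is divisible by $t_1\cdots t_{n-1}$. Polynomial forms are absolutely integrable on $\mathcal K$, and the logarithm is $O(1+\sum_j|\log t_j|)$. The lemma follows.
\end{proof}

\section{From product space to parameter space}\label{sec:para}
Let $X$ range over the positive definite symmetric matrices. On the product with position space put $\mathcal B=\sum_{a,b}\dd X_{ab}\wedge\dd Y_{ab}$. The fibre integrals in this section are $\mathrm{GL}_n^+(\R)$-invariant forms in $X$. We may therefore compute them at $X=1$, where we write $\theta=\dd X$.

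\begin{proposition}\label{prop:plane}
For $z\in\C^n$ let $Y=\operatorname{Re}(zz^*)$, $\mathcal A=\im(z^*X\dd z)$ and $\mathcal F=\frac12\dd_z\mathcal A$. For odd $k\le n$,
\[
\int_{\C^n}e^{-\tr XY+\mathcal B}\wedge\mathcal A\wedge\frac{\mathcal F^{n-k}}{(n-k)!}=\pm2^k\pi^n\beta^{2k-1}.
\]
\end{proposition}

\begin{proof}
Write $z=p+iq$, and let $\epsilon$ be odd and $v$ even. Then
\[
v\mathcal F+\mathcal B+\epsilon\mathcal A=\sum_a(v\,\dd p_a\dd q_a+\phi_a\dd p_a+\chi_a\dd q_a),
\]
where $\phi=2\theta p-\epsilon q$ and $\chi=2\theta q+\epsilon p$. In the exponential of this form, the coefficient of $\prod_a\dd p_a\dd q_a$ is
\[
\prod_a(v-\phi_a\chi_a)=v^n\exp\Big(-v^{-1}\sum_a\phi_a\chi_a\Big)=v^n\exp\big(v^{-1}z^*(2i\theta^2+2\epsilon\theta)z\big).
\]
The last step uses that $\theta$ is symmetric and $\theta^2$ is antisymmetric. Integrating against $e^{-|z|^2}$ gives
\[
\pi^nv^n\det\big(1-v^{-1}(2i\theta^2+2\epsilon\theta)\big)^{-1}=\pi^n\Big(v^n+\epsilon\sum_{j\ge1}2(2i)^{j-1}v^{n-j}\tr\theta^{2j-1}\Big).
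\]
Here we wrote $\det=\exp\tr\log$ and used $\tr\theta^{2j}=0$. Now compare the coefficients of $\epsilon v^{n-k}$.
\end{proof}

\begin{proposition}\label{prop:top}
The form $\Lambda_{n,r}=\int_{S_{n,r}}e^{-\tr XY+\mathcal B}$ equals $\pm c_{n,r}^{-1}\,\omega_{n,r}$, and it is non-zero.
\end{proposition}

\begin{proof}
\emph{The case $r=1$.} Take $k=n$ in Proposition \ref{prop:plane}. Integration over the $\mathrm U(1)$-orbits replaces $\mathcal A$ by $2\pi\tr XY$. The form $\mathcal B^{2n-1}$ is homogeneous of degree $2n-1$ in $Y$. So integration along rays replaces the factor $\tr XY$ by $2n-1$. Hence
\[
\Lambda_{n,1}=\pm\frac{(2\pi)^{n-1}}{2n-1}\,\beta^{2n-1}.
\]

\emph{Reduction to an average.} Put $D=2r$ and $p=\dim S_{n,r}$. Let
\[
\Sigma_{n,r}=\bigwedge_{a\le D,\ a\le b\le n}\theta_{ab},
\]
and let $\Av$ denote the average over $\mathrm{SO}(n)$. The space $S_{n,r}$ fibres over the Grassmannian of oriented $D$-planes. Explicitly, $Y=g\diag(Y',0)g^T$ with $g\in \mathrm{SO}(n)$ and $Y'>0$. In the frame $g$, the off-diagonal block of $\dd Y$ is $Y'\kappa$. Here $\kappa$ is, up to sign, the off-diagonal block of $g^{-1}\dd g$. Therefore
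\[
\frac{\mathcal B^p}{p!}=\pm2^{p-D}\,\Sigma_{n,r}(g^T\theta g)\wedge\det(Y')^{n-D}\,\dd Y'\wedge\bigwedge_{a,b}\kappa_{ab}.
\]
Let $V_m=\prod_{j=2}^m2\pi^{j/2}/\Gamma(j/2)$ be the volume of $\mathrm{SO}(m)$. By \eqref{eq:siegel} we get $\Lambda_{n,r}=\pm w_{n,r}\Av\Sigma_{n,r}$, where
\[
w_{n,r}=\frac{2^{p-D}V_n}{V_DV_{n-D}}\,\Gamma_D\big(n-r+\tfrac12\big)=2^{1-r}\prod_{j=0}^{r-1}\frac{(2\pi)^{n-2j-1}(2j)!\,(2n-2r-2j-1)!}{(n-2j-2)!}.
\]
The second equality follows from the duplication formula, applied to consecutive pairs of Gamma factors. Comparing with the case $r=1$, we find
\[
\Av\Sigma_{n,1}=\pm\frac{2(n-1)!}{(2n-1)!}\,\beta^{2n-1}.
\]

\emph{Induction on $r$.} Let $\theta'$ be the lower right $(n-2)\times(n-2)$ block of $\theta$. Then $\Sigma_{n,r}=\pm\Sigma_{n,1}\wedge\Sigma_{n-2,r-1}(\theta')$, and the first factor is $\mathrm{SO}(n-2)$-invariant. By induction, averaging over $\mathrm{SO}(n-2)$ turns the second factor into a multiple of $\omega_{n-2,r-1}(\theta')$.

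The form $\Sigma_{n,1}$ contains every entry of the first two rows of $\theta$. So in the product we may replace $\theta'$ by $\theta$. The second factor is then $\mathrm{SO}(n)$-invariant, and averaging gives
\[
\Av\Sigma_{n,r}=\pm\prod_{j=0}^{r-1}\frac{2(n-2j-1)!}{(2n-4j-1)!}\ \omega_{n,r}.
\]
Multiplying by $w_{n,r}$ gives the constant $c_{n,r}^{-1}$.

\emph{Non-vanishing.} For $2r=n-1$, the form $\Sigma_{n,r}$ is the contraction of the volume form of the space of symmetric matrices with $\diag(0,\dots,0,1)$. Its average is the contraction with $\frac1n$ times the identity, which is non-zero. Every $\omega_{n,r}$ divides this form.
\end{proof}

\section{From product space to position space}\label{sec:pos}
For $X=A^T\diag(x)A$ we have $\tr XY=\sum_ex_ey_e$ and $\mathcal B=\sum_e\dd x_e\wedge\dd y_e$. We work in a chart $x_d=1$, in which $\Omega=(-1)^{d-1}\bigwedge_{e\ne d}\dd x_e$.

\begin{proof}[Proof of Theorems \ref{thm:matrix} and \ref{thm:top}]
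By Proposition \ref{prop:top},
\begin{equation}\label{eq:laplace}
(\omega_{n,r})_A=\pm c_{n,r}\bigg(\int_{S_{n,r}}e^{-\sum_ex_ey_e}\,(-1)^{d-1}\bigwedge_{e\ne d}\dd y_e\bigg)\Omega .
\end{equation}
Fix $l\ne d$ and $T\ge1$. Integrate over $0<x_l<T$, and over $0<x_e<\infty$ for $e\ne l,d$. The integrand in position space becomes
\[
e^{-y_d}(1-e^{-Ty_l})\,(-1)^{d-1}\bigwedge_{e\ne d}\dlog y_e=e^{-y_d}(1-e^{-Ty_l})\dlog y_d\wedge\alpha_d .
\]
The two sides agree because they are top-degree forms with the same contraction with $R$. Next integrate over the scale $y_d$, using
\[
\int_0^\infty e^{-\rho}(1-e^{-c\rho})\frac{\dd\rho}\rho=\log(1+c).
\]
The same computation with $|\alpha_d|$ in place of $\alpha_d$ gives a finite result by Lemma \ref{lem:RW}. This justifies the change in the order of integration. Orient $Z_{n,r}$ so that the resulting sign is negative. Then
\[
\int_{x_l<T}(\omega_{n,r})_A=-c_{n,r}\log T\int_{Z_{n,r}}\alpha_d-c_{n,r}\int_{Z_{n,r}}\log\Big(\frac{y_l}{y_d}+\frac1T\Big)\alpha_d .
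\]
Let $T\to\infty$. The left side converges by Lemma \ref{lem:can}. The last integral converges by Lemma \ref{lem:RW}, since its logarithm is bounded in absolute value by $|\log(y_l/y_d)|+\log2$. Consequently $\int\alpha_d=0$, and
\[
\Ican(A,\omega_{n,r})=c_{n,r}\int_{Z_{n,r}}\log(y_d/y_l)\,\alpha_d .
\]
This is the first equality, with the names $l$ and $d$ exchanged. Averaging over the $E-1$ indices $d\ne l$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Proposition \ref{prop:plane} to $r$ copies of $\C^n$, with $k=k_j$ in the $j$-th copy, and multiply the results. In the $j$-th copy $\mathcal A=\sum_ex_e\lambda_e^j$. Therefore
\begin{equation}\label{eq:product}
\omega_A=\frac{\pm(-1)^d}{2^{k_1+\dots+k_r}\pi^{rn}}\bigg(\int_{\C^{rn}}\Big[e^{-\sum_ex_e(y_e-\gamma_e)}\bigwedge_{e\ne d}\dd y_e\Big]_\omega\bigg)\Omega .
\end{equation}
In coordinates that are orthonormal for $X$, the forms $\mathcal A$ and $\mathcal F$ do not depend on $x$, and $x_e\dd y_e$ has norm at most $2|z|$. So the integral in \eqref{eq:product}, taken with absolute values, is at most $C/\prod_{e\ne d}x_e$.

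Multiply \eqref{eq:product} by $\prod_{e\ne d}(e^{-\delta x_e}-e^{-x_e/\delta})$. Each of these factors is integrable against $\dd x_e/x_e$, so Fubini's theorem applies. The integrals over the $x_e$ give the stated fractions. As $\delta\to0$, the integral of the left side tends to $\Ican(A,\omega)$, by Lemma \ref{lem:can} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Suppose that a proper subset of the edges is dependent, and choose $d$ outside it. Then $\bigwedge_{e\ne d}\dd y_e=0$, and \eqref{eq:product} vanishes. This proves (1).

For (2), the integral in \eqref{eq:laplace} is the Laplace transform of a signed measure on $\R^E$. This measure is the push-forward of $\bigwedge_{e\ne d}\dd y_e$ under $y\colon S_{n,r}\to\R^E$. The form is not identically zero, because $G$ is a circuit. By global rigidity, a generic fibre of $y$ consists of two points exchanged by a reflection of $\R^{2r}$. The reflection preserves the orientation of $S_{n,r}$, since otherwise $\Lambda_{n,r}$ would vanish. So the measure is non-zero, and hence so is its Laplace transform. Being homogeneous in $x$, the transform is also non-zero on the chart $x_d=1$.
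\end{proof}

\section{From canonical integrals to Feynman periods}\label{sec:degen}
Let $\omega$ have $r\ge2$ factors, of degrees $m_j=2k_j-1$. Write $m_1=5+4\nu_1$ and $m_2=9+4\nu_2$, so that $0\le\nu_1\le\nu_2$. Let $H$ be the directed graph made of the following pieces:
\begin{itemize}
\item two \emph{inner} arcs $3\to1$ and $4\to2$;
\item four \emph{legs}, namely paths $1\to\dots\to5$ and $2\to\dots\to5$ with $2\nu_1$ and $2\nu_2$ interior vertices, and the arcs $5\to3$ and $5\to4$;
\item for each $j\ge3$, a directed cycle through $5$ with $(m_j-1)/2$ further vertices.
\end{itemize}
The legs and cycles meet only at $5$, and their arcs are called \emph{outer}. Every vertex has equal in-degree and out-degree. Let $1,\dots,n$ be the vertices, let $N$ be the number of arcs, and put $s=n-4$.

Take $b_1,\dots,b_8\in\R^4\subset\R^n$ such that any four are independent. Put $v_j=b_j$ for $j\le4$, and let $v_j$ be the $j$-th standard basis vector for $j\ge5$. Let $A(t)$ be the matrix whose rows are
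\[
v_1,\dots,v_n,\qquad b_5,\dots,b_8,\qquad v_j+tv_i\ \text{ for each arc } a\colon j\to i .
\]
Their variables are called $x_j$, $x_5',\dots,x_8'$ and $x_a$ respectively. There are $1+\sum_jm_j$ rows. We call the ten rows that lie in $\R^4$ \emph{inner}.

Let $J(b)$ be the determinant of $b_1^2,\dots,b_8^2,b_1b_3,b_2b_4$ in the space of symmetric $4\times4$ matrices. It is not identically zero, because squares span this space.

\begin{proposition}\label{prop:degen}
There is a constant $\kappa\ne0$, independent of $b$, such that
\[
\lim_{t\to0^+}\frac{\Ican(A(t),\omega)}{t^N\log^s(1/t)}=\kappa\,J(b)\det(b_1,\dots,b_4)\int_{\sigma_8}\frac{x_1x_2x_3x_4\,\Omega}{\Psi_b^3}.
\]
\end{proposition}

Let $\Phi=\beta^1\wedge\omega$. Contracting $\Phi$ with the Euler vector field gives $n\omega$. So the density of Lemma \ref{lem:can} is
\[
h=\tfrac1n\Phi_X(x_1a_1^2,\dots,x_Ea_E^2).
\]
We first bound $h$, then compute the limit, and finally show that $\kappa\ne0$. Throughout, $t>0$ is small and constants may depend on $b$.

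\subsection{A bound for the integrand}
Use the norm $|a|^2=aX^{-1}a^T$, for which $x_e|a_e|^2\le1$. Put $\ell_j=|v_j|$ and $\Delta=|v_1\wedge\dots\wedge v_4|$. Let $X'$ be the $4\times4$ Laplacian of the inner rows. On $\R^4$ our norm is at most the norm defined by $X'$, so $\Delta^2\det X'\le1$.

By invariance of $\Phi$, we have $|h|\le C\|\bigwedge_ex_ea_e^2\|$. The inner rows contribute at most $Ct^2\Delta^5\prod_{\rm inner}x_e$ to this norm. A row $v_j$ with $j\ge5$ contributes $x_j\ell_j^2$.

Consider an outer arc $a\colon j\to i$, with row $\rho=v_j+tv_i$. In the wedge product we may keep $\rho^2$, or replace it by $\rho^2-v_j^2=2t\rho v_i-t^2v_i^2$. With $\tau=t\sqrt{x_a}\,\ell_i$, the arc thus contributes at most
\[
\min(1,2\tau+\tau^2)\le3\min(1,\tau)=3t\,\frac{\ell_i}{\ell_j}\,\mu_a,\qquad \mu_a=\min\Big(\frac{\ell_j}{t\ell_i},\ \sqrt{x_a}\,\ell_j\Big).
\]
We have $\mu_a\le2$, by the triangle inequality
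\begin{equation}\label{eq:triangle}
\ell_j\le x_a^{-1/2}+t\ell_i .
\end{equation}
The product of the ratios $\ell_i/\ell_j$ over all outer arcs is $\ell_3\ell_4/(\ell_1\ell_2)$. Also $\Delta\le C\ell_1\ell_2|b_5||b_6|$. Altogether,
\begin{equation}\label{eq:major}
t^{-N}|h|\le C\,M\,(\Delta^2\det X')^2\prod_{j\ge5}x_j\ell_j^2\prod_{a\ \rm outer}\mu_a,\qquad
M=\frac{\prod_{\rm inner}x_e}{(x_3x_4x_5'x_6')^{1/2}(\det X')^2}.
\end{equation}

At $t=0$ the inner rows form eight parallel classes. We have $\det X'\ge c\max_Bx^B$, where $B$ takes one row from each of four classes. The convex hull of these $B$ is defined by three conditions: the coordinates are non-negative, their total is $4$, and their sum on each class is at most $1$. Write $M=(x^p/\det X')^2$. The vector $p$ has positive coordinates, total $4$, and class sums at most $3/4$. So it is an interior point of the hull.

Thus $M$ is bounded, and it tends to zero when a ratio of two inner variables tends to infinity. In particular, every factor in \eqref{eq:major} is bounded.

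Normalise $x_1=1$, and write $x_e=t^{w_e}$. Let $\Pi$ be the set of $w$ that vanish on the inner rows and satisfy
\[
w_a=w_j,\qquad w_i-w_j\le2\qquad\text{for every outer arc }a\colon j\to i .
\]
Since $H$ is strongly connected, $\Pi$ is a compact polytope. It has dimension $s$, with coordinates $w_5,\dots,w_n$.

\begin{lemma}\label{lem:trop}
There are $C,c>0$ such that $t^{-N}|h|\le C\,t^{\,c\dist(w,\Pi)}$ for all $w$.
\end{lemma}

\begin{proof}
Write $t^{-N}h=Q/\Psi^E$, where $\Psi=\Psi_{A(t)}$ and $Q$ is a Laurent polynomial in $t$ and $x$. Let $o_B$ be the order of $\det(A_B)^2$ in $t$. A monomial $t^\gamma x^\alpha$ of $Q$ contributes a term of size comparable to $t^{o(w)}$, uniformly in $w$, where
\[
o(w)=\gamma+\langle\alpha,w\rangle-E\min_B\Big(o_B+\sum_{e\in B}w_e\Big).
\]
For fixed $t$, the function $h$ tends to zero at infinity, by Lemma \ref{lem:can}. So $\alpha$ lies in the interior of the Newton polytope of $\Psi^E$. Hence the convex piecewise linear function $o$ tends to $+\infty$ with $|w|$. It therefore suffices to show that $o\ge0$, and that $o(w)=0$ implies $w\in\Pi$.

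Fix $w$, put $x_e=t^{w_e}\xi_e$ with generic constants $\xi_e>0$, and let $t\to0$. There is no cancellation between the terms of lowest order. So \eqref{eq:major} gives $o(w)\ge0$ for every monomial.

Suppose that $o(w)=0$ for some monomial. Then every factor in \eqref{eq:major} is bounded away from zero. We read off the consequences one factor at a time.
\begin{itemize}
\item The factor $M$ shows that $w$ vanishes on the inner rows.
\item The factor $\Delta^2\det X'$ then shows that $\ell_j\asymp1$ for $j\le4$.
\item The factors $x_j\ell_j^2$ show that $\ell_j\asymp t^{-w_j/2}$ for $j\ge5$.
\item The factors $\mu_a$ show that $w_i-w_j\le2$ and $w_a\le w_j$.
\end{itemize}
It remains to exclude \emph{heavy} arcs, meaning those with $w_a<w_j$. By \eqref{eq:triangle}, a heavy arc has $w_i-w_j=2$. This cannot hold for all arcs of a directed cycle. The only cycles formed by outer arcs are the directed cycles through $5$, so the heavy arcs form a forest.

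In the basis $\hat v_j=t^{w_j/2}v_j$, the rescaled row $t^{w_a/2}(v_j+tv_i)$ of a heavy arc is an unbounded multiple of $\hat v_j+\hat v_i$. These vectors are independent, and can be completed to a basis by some of the $\hat v_j$. All other rescaled rows stay bounded. Hence every $B$ attaining the minimum in $o(w)$ contains every heavy arc.

If $a$ is heavy, $o$ is therefore an affine function of $w_a$ on a half-line $(-\infty,w_a+\varepsilon)$. It is non-negative there and vanishes at an interior point, so it vanishes on the whole half-line. This contradicts $o\to+\infty$.
\end{proof}

\subsection{The limit}
Write $x_e=t^{w_e}\xi_e$, where now $w$ lies in the linear span of $\Pi$, and $\xi_1=\xi_5=\dots=\xi_n=1$. The measure $\prod\dlog x_e$ becomes $\log^s(1/t)\,\dd w\prod\dlog\xi_e$. By Lemma \ref{lem:trop}, dominated convergence applies to $t^{-N}h$ in these variables, and only the interior of $\Pi$ contributes.

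Let $w$ be an interior point, and use the basis $\hat v_j$. The rescaled row of an arc is $\hat v_j+c_a\hat v_i$, with $c_a=t^{1+(w_j-w_i)/2}\to0$. Since in-degrees and out-degrees agree, $\prod_ac_a=t^N$. The matrix $X$ tends to
\[
X_0=X_0'\oplus\diag(\eta_5,\dots,\eta_n).
\]
Here $\eta_j$ is the sum of the variables $\xi_e$ of the row $v_j$ and of the arcs leaving $j$. The block $X_0'$ is the Laplacian of $b$, with weights $\eta_1,\dots,\eta_4,\xi_5',\dots,\xi_8'$. Subtracting $\hat v_j^2$ from the square of each arc row, we find that $t^{-N}h$ tends to a non-zero constant times
\begin{equation}\label{eq:limit}
\Big(\prod_e\xi_e\Big)\,\Phi_{X_0}\big(b_1^2,\dots,b_8^2,\ (v_j^2)_{j\ge5},\ (v_jv_i)_{j\to i}\big).
\end{equation}

The ten arguments of $\Phi$ supported on $\R^4$ contribute $J(b)$ times a volume element. The vectors $b_1,\dots,b_4$ otherwise enter only through the ends of the four legs, and they do so multilinearly. At $X_0=1$, an element $g\in\mathrm O(4)$ multiplies the volume element by $(\det g)^5$. So this multilinear function transforms by $\det g$, and it is a multiple of $\det(b_1,\dots,b_4)$. By invariance under block-diagonal matrices, \eqref{eq:limit} equals
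\[
\kappa_0\,J(b)\det(b_1,\dots,b_4)\,\frac{\prod_e\xi_e}{(\det X_0')^3\prod_{j\ge5}\eta_j^{1+d_j}},
\]
where $d_j$ is the out-degree of $j$ and $\kappa_0$ is a constant.

Now integrate over $\xi$. Each vertex $j\ge5$ gives the factor $1/d_j!$. Each vertex $j\le4$ has one outgoing arc, so its two variables combine into the measure $\eta_j\,\dd\eta_j$. This proves the formula of Proposition \ref{prop:degen}, with $\kappa$ a non-zero multiple of $\kappa_0$.

\subsection{The constant does not vanish}
Let $H'$ be the undirected graph consisting of the legs, the cycles, the complete graph on $\{1,2,3,4\}$, and a loop at every vertex except $5$. In terms of matrix units, attach $\mathsf e_{ij}+\mathsf e_{ji}$ to an edge $ij$, and $\mathsf e_{ii}$ to a loop.

Up to a non-zero factor, $\kappa_0$ is the value of $\Phi$ at $X=1$ on these matrices and $\mathsf e_{55}$. We may replace $\mathsf e_{55}$ by the identity matrix. So $\kappa_0$ is a non-zero multiple of the value of $\omega$ on the edges of $H'$. Expanding the traces shows that $\omega/\prod_jm_j$ takes the following value: the signed number of decompositions of $H'$ into directed closed trails of lengths $m_1,\dots,m_r$. Loops count as edges here, and trails are taken up to cyclic rotation.

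A single trail must traverse each leg or cycle in one piece, together with the loops at its interior vertices. The cycle with $m_r$ edges must therefore be the whole trail of length $m_r$. The same then holds for $m_{r-1},\dots,m_3$ in turn. Reversing a word of length $\equiv1\pmod4$ is an even permutation, so each cycle contributes a factor $\pm2$. We may thus assume that $r=2$.

First let $\nu_1=\nu_2=0$. The $14$ edges give a basis of the space $\mathfrak p$ of symmetric $5\times5$ matrices modulo scalars. By Proposition \ref{prop:top}, $\beta^5\wedge\beta^9$ is a volume form on $\mathfrak p$, so the total count $\Theta$ is non-zero.

Sort the decompositions by the set of legs in the trail of length $5$. This set has even size, and a trail through all four legs has length at least $6$. Let $\Theta_0$ be the count for the empty set. Permutations of $\{1,2,3,4\}$ preserve both traces and the non-zero number $\Theta$. So all six two-element sets have the same count $\Theta_2$, and $\Theta=\Theta_0+6\Theta_2$.

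The $\mathrm{SO}(5)$-module $\mathfrak p\cong\bigwedge^{13}\mathfrak p^*$ is absolutely irreducible. By Schur's lemma, for $\xi\in\mathfrak p$,
\[
\iota_\xi\beta^5\wedge\beta^9=\tfrac5{14}\,\iota_\xi(\beta^5\wedge\beta^9).
\]
The factor comes from the identity $\sum_i\xi_i^*\wedge\iota_{\xi_i}=\deg$, for dual bases $\xi_i$ and $\xi_i^*$. Taking $\xi$ to be a leg gives
\[
3\Theta_2=\tfrac5{14}\Theta\ne0,\qquad \Theta_0+3\Theta_2=\tfrac9{14}\Theta\ne0 .
\]

In general, leg $i\in\{1,2\}$ is a word of $4\nu_i+1$ edges. It behaves like a single edge, with no change of sign. Shrinking both legs to single edges leaves two trails whose lengths are $\equiv1\pmod4$ and sum to $14$. Neither is a single loop, so the lengths are $5$ and $9$. We must therefore count the decompositions above in which the trail of length $5$ grows to length $5+4\nu_1$ or $9+4\nu_2$. There are two cases besides $\nu_1=\nu_2=0$.
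\begin{itemize}
\item Let $\nu_1=0<\nu_2$. Then this trail must avoid leg $2$, and the count is $\Theta_0+3\Theta_2$.
\item Let $\nu_1\ge1$. The sets $\{1,3\}$ and $\{1,4\}$ contribute $2\Theta_2$. The sets $\{2,3\}$ and $\{2,4\}$ contribute another $2\Theta_2$ if $\nu_1=\nu_2$, and nothing otherwise. The set $\{1,2\}$ contributes $\pm\Theta_2$ if $\nu_1=1$, and nothing otherwise. No other set contributes.
\end{itemize}
The count is non-zero in every case. This completes the proof of Proposition \ref{prop:degen}. \qed

\section{An elliptic obstruction}\label{sec:ell}
Eight general points of $\mathbb P^3$ lie on a pencil of quadrics. Its discriminant is a binary quartic with distinct roots, and every $j$-invariant occurs in this way. Fix a general line $u\mapsto b(u)$ of $8\times4$ matrices, with integer coefficients. Along it the $j$-invariant is non-constant. Also, no maximal minor vanishes identically, and neither does $J(b)$ for any ordering of the rows.

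On an interval where the minors have no zeros, put
\[
f(u)=\int_{\sigma_8}\frac{\Omega}{\Psi_{b(u)}^2}>0 .
\]
The integral converges, because $(\frac12,\dots,\frac12)$ lies in the interior of the Newton polytope of $\Psi_b$.

\begin{proposition}\label{prop:ell}
No germ of $f$ is virtually unipotent.
\end{proposition}

\begin{proof}
Let $Y$ be a symmetric $4\times4$ matrix, and put $y_e=b_eYb_e^T$. Let $\mathcal Y$ be the normal double cover $w^2=\det Y$ of $\mathbb P^9$. Apply \eqref{eq:siegel} to $\Psi_b^{-2}$. Then integrate over $x$ and over the scale of $Y$. This gives
\[
\Gamma_4(2)\,f=\int_\gamma\eta,\qquad \eta=\frac{\Omega(Y)}{w\,y_1\cdots y_8},\qquad\gamma=\{Y>0,\ w>0\}.
\]
Put $U=\{w\,y_1\cdots y_8\ne0\}$. Over the field $\R(u)$, choose a resolution $\overline U\to\mathcal Y$ that is an isomorphism over $U$ and has a simple normal crossing boundary. It spreads out over a Zariski open subset $T$ of the $u$-line, which we shrink when necessary. Let $P$ be the union of the boundary components along which $\eta$ has a pole. Let $Q$ be the union of the other components.

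\emph{Step 1: the poles of $\eta$ are simple.} Choose linear coordinates $(y_1,\dots,y_8,p_1,p_2)$ on $\C^{10}$, and write $\det Y=F(y,p)$. The binary quartic $F(0,p)$ is the discriminant of the pencil. Put
\[
F_\varepsilon=F(\varepsilon y,p)\prod_ey_e^2 .
\]
The roots of $F(0,p)$ are distinct, so $|F_0|^{-c}$ is locally integrable for every $c<1$. By (A2), for each such $c$ the same holds near the origin for $F_\varepsilon$ with some $\varepsilon\ne0$. By rescaling $y$ and by homogeneity, it then holds for $F_1$ on all of $\C^{10}$. Since $|\eta|^2=|\Omega(Y)|^2/|F_1|$, letting $c\to1$ excludes poles of order two or more on $\overline U$.

\emph{Step 2: $f$ is a period.} Near a real boundary point in its closure, $\gamma$ is a union of orthants. In the same coordinates, $\eta$ is a unit times a monomial times the volume element. The integral converges, so the closure of $\gamma$ does not meet $P$. Thus $\gamma$ defines a flat section of the dual of
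\[
\mathcal H=H^9(\overline U\setminus P,\ Q\setminus P),
\]
and $\Gamma_4(2)f$ is its pairing with $\eta$.

Since $\dim Q=8$, the space $F^9\mathcal H$ consists of the top-degree forms on $\overline U$ with at most simple poles along $P$. On $\mathcal Y$, the divisor of $\eta$ is $-\sum_e\{y_e=0\}$. So the quotient of any such form by $\eta$ has no poles on $\mathcal Y$, and is constant. Hence $F^9\mathcal H$ is the line spanned by $\eta$.

\emph{Step 3: this line has positive degree.} Let $\mathcal C$ be the genus one curve $w^2=F(0,p)$, and let $\mathcal C^\circ$ be its open subset $w\ne0$. Restrict to $U$, and take residues along $y_1,\dots,y_8=0$. This gives a morphism of admissible variations $\mathcal H\to H^1(\mathcal C^\circ)(-8)$. It sends $\eta$ to a non-zero multiple of the holomorphic differential $(p_1\dd p_2-p_2\dd p_1)/w$.

Take any finite cover of $T$ on which the local monodromies are unipotent, and let $\overline T$ be its smooth completion. Bars will denote canonical extensions to $\overline T$. The kernel of the morphism has $F^9=0$. By (A3), $\overline F{}^9\mathcal H$ therefore maps isomorphically onto a line subbundle of the extended target. This subbundle agrees generically with the Hodge bundle of $\mathcal C$, and hence agrees with it everywhere. The $j$-invariant is non-constant, so $\deg\overline F{}^9\mathcal H>0$.

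\emph{Step 4: conclusion.} Suppose that $f$ is virtually unipotent. By Kolchin's theorem, some non-zero linear combination $f_0$ of its branches is fixed by a subgroup of finite index. Choose the cover in Step 3 so that $f_0$ is single-valued on it.

The function $f_0$ is the pairing of $\eta$ with a flat complex homology class. Near a puncture, the pairing of this class with a local generator of $\overline F{}^9\mathcal H$ is single-valued. By (A3) it has at most logarithmic growth, so it extends holomorphically. We obtain a non-zero morphism $\overline F{}^9\mathcal H\to\mathcal O_{\overline T}$, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
For each set $B$ of four rows of $b(u)$, reorder the rows so that those of $B$ come first. Let $A_B(t,u)$ be the resulting matrix of Section \ref{sec:degen}. Choose a rectangle $(0,t_0)\times I$ on which the non-zero maximal minors of all the $A_B$ have no zeros. Shrink $I$ so that the minors of $b$ and the determinants $J$ have no zeros on it either.

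The functions $G_B=\Ican(A_B(t,u),\omega)$ are analytic on this rectangle. Indeed, as in the proof of Lemma \ref{lem:trop}, their integrands are sums of terms $x^\alpha/\Psi^E$. The coefficients are polynomial in $(t,u)$, and each $\alpha$ is interior to the Newton polytope of $\Psi^E$.

Suppose that every $G_B$ is of polylogarithmic type at some point. By analytic continuation, it is then so at all points of the rectangle off a hypersurface. Remove from $\C$ the finitely many $u$ for which $(0,u)$ lies on a component of this hypersurface other than $t=0$. Over the remaining set $L$, moderate growth gives every branch $G$ a convergent expansion
\[
G=\sum_{a,j}G_{a,j}(u)\,t^a\log^jt
\]
for small $t$. The exponents $a$ are rational, have a common denominator and are bounded below, and $j$ is bounded.

A loop in $L$ lifts to a loop at small constant $t$, and the map $G\mapsto G_{N,s}$ commutes with continuation along these loops. So the coefficient $(G_B)_{N,s}$ is virtually unipotent. By Proposition \ref{prop:degen}, it is a non-zero polynomial in $u$ times
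\[
g_B(u)=\int_{\sigma_8}\frac{x^B\,\Omega}{\Psi_b^3}.
\]
Hence every $g_B$ is virtually unipotent, and so is $f=\sum_B\det(b_B)^2g_B$. This contradicts Proposition \ref{prop:ell}. So at least one of the matrices $A_B(t,u)$ has the required property.
\end{proof}

\appendix
\section{Standard results}\label{app}

\noindent\textbf{(A1) The matrix Gamma integral} \cite[Theorem 2.1.11]{Mui}. For a positive definite $D\times D$ matrix $X$ and $s>(D-1)/2$,
\begin{equation}\label{eq:siegel}
\int_{Y>0}e^{-\tr XY}(\det Y)^{s-\frac{D+1}2}\,\dd Y=\frac{\Gamma_D(s)}{(\det X)^s},\qquad\Gamma_D(s)=\pi^{\frac{D(D-1)}4}\prod_{j=0}^{D-1}\Gamma\big(s-\tfrac j2\big),
\end{equation}
where $\dd Y=\prod_{a\le b}\dd Y_{ab}$.

\medskip\noindent\textbf{(A2) Semicontinuity} (Varchenko; see \cite[Theorem 3.1]{DK}). Let $F_\varepsilon$ be a holomorphic family of holomorphic functions. The supremum of the $c$ for which $|F_\varepsilon|^{-c}$ is integrable near the origin is lower semicontinuous in $\varepsilon$.

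\medskip\noindent\textbf{(A3) Variations of mixed Hodge structure} \cite{Del,SZ,Sai}. For a smooth variety of dimension $m$, the space $F^mH^m$ consists of the logarithmic $m$-forms on a normal crossing compactification.

The relative cohomology of a family of algebraic pairs over a curve is an admissible variation of mixed Hodge structure on a Zariski open set. Admissible variations form an abelian category. Their local monodromies become unipotent on a finite cover. When they are unipotent, the following hold.
\begin{itemize}
\item The Hodge filtration extends to subbundles $\overline F{}^p$ of Deligne's canonical extension.
\item The functors $\overline F{}^p$ are exact, because morphisms of limit mixed Hodge structures are strict.
\item Local sections of the canonical extension have periods $O(|\log\tau|^k)$ in sectors at a puncture $\tau=0$.
\end{itemize}
For a family of genus one curves with unipotent local monodromy, the extended Hodge bundle $\overline F{}^1H^1$ has degree $\frac1{12}\deg j$.

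\end{document}
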